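\documentclass[a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\newtheorem{lettercor}[letterthm]{Corollary}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\BQP}{\mathsf{BQP}}

\title{The complexity of conjugacy in polycyclic groups}
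\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the conjugacy problem of every virtually polycyclic group lies in $\NP\cap\coNP\cap\BQP$. In particular, it is not $\NP$-hard unless $\NP=\coNP$. In the other direction, we give a polycyclic group of Hirsch length $8$ whose conjugacy problem is at least as hard as quadratic residuosity modulo a product of two safe primes. Finally, when the group is part of the input, as a group of integer matrices of bounded size, we show that finding a conjugator modulo the Fitting subgroup is equivalent to factoring integers together with computing discrete logarithms in finite fields of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $G$ be a group with a fixed finite generating set. The \emph{conjugacy problem} of $G$ asks, given two words representing $u,v\in G$, whether there is a \emph{conjugator} $g\in G$ with $gug^{-1}=v$. For virtually polycyclic groups it is decidable, because these groups are conjugacy separable \cite{Rem69,For76}. Eick--Ostheimer \cite{EO03} gave a practical algorithm, without a bound on its running time. Eick--Kahrobaei \cite{EK04} proposed polycyclic groups for cryptography, expecting the problem to be intractable. This raised the following question; see the survey \cite{GK16}, and \cite[\S2]{BRS26} for the relation with conjugator length.

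\begin{question}\label{Q:main}
What is the complexity of the conjugacy problem in a polycyclic group? Is it always solvable in polynomial time, can it be $\NP$-complete, and can a quantum computer solve it efficiently?
\end{question}

\noindent Polynomial-time algorithms are known for nilpotent groups \cite{MMNV22}, and for the related orbit problem of one matrix \cite{KL86} or of commuting matrices \cite{BBCIL96}. Cavallo--Kahrobaei \cite{CK14} proved $\NP$-completeness of the uniform problem over a family of polycyclic groups of unbounded Hirsch length. For a family of metabelian groups, Gryak--Kahrobaei--Mart\'inez-P\'erez \cite{GKM19} obtained an exponential upper bound, and reduced conjugacy search to discrete logarithms in a subfamily. Conjugacy in the full group $\GL_n(\Z)$ is treated in \cite{EHO19}, and is reduced to standard number-theoretic problems in \cite{BHJ22}; these results do not decide conjugacy inside a subgroup. To our knowledge, the conjugacy problem of a general polycyclic group was not known to lie in $\NP$, and no hardness result ruling out polynomial time under a standard assumption was known for any single polycyclic group.

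Our first theorem applies to all of these groups.

\begin{letterthm}\label{thm:upper}
The conjugacy problem of every virtually polycyclic group lies in $\NP\cap\coNP\cap\BQP$. The same holds for simultaneous conjugacy of tuples of arbitrary length.
\end{letterthm}

\begin{lettercor}\label{cor:notNP}
No virtually polycyclic group has an $\NP$-hard conjugacy problem, unless $\NP=\coNP$.
\end{lettercor}

The degree of the polynomial bounds depends on the group, so this is consistent with \cite{CK14}.

\medskip

We next show that classical polynomial time is out of reach, under a standard assumption. We also consider the problem of finding a conjugator. A conjugator may be too long to write down, so we ask for its image in the virtually abelian group $G/\Fit(G)$, where $\Fit(G)$ is the Fitting subgroup. A \emph{power word} is a product $w_1^{e_1}\cdots w_r^{e_r}$ of words $w_i$ with exponents written in binary. The \emph{search problem} asks, given conjugate elements $u,v$, for a power word representing an element of $\Fit(G)g$ for some conjugator $g$. We call a prime $p$ \emph{safe} if $(p-1)/2$ is a prime greater than $3$.

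\begin{letterthm}\label{thm:hard}
There is a polycyclic group $\Gamma\leq\GL_3(\Z[\sqrt3])$ of Hirsch length $8$ admitting the following probabilistic polynomial-time reductions.
\begin{enumerate}
\item Deciding whether a unit is a square modulo a product of two distinct safe primes reduces to the conjugacy problem of $\Gamma$.
\item Factoring such products, and computing discrete logarithms modulo safe primes, reduce to the search problem of $\Gamma$.
\end{enumerate}
\end{letterthm}

The intractability of the problem in (1) is the quadratic residuosity assumption \cite{GM84} for such moduli. By Theorem~\ref{thm:upper}, an unconditional superpolynomial lower bound would prove $\mathsf P\neq\NP$. Thus the three parts of Question~\ref{Q:main} have the answers no, no and yes. The first answer rests on this assumption, the second on $\NP\neq\coNP$, and the third is unconditional.

When the group is allowed to vary, the upper and lower bounds meet.

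\begin{letterthm}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item For every $d$, the search problem can be solved in probabilistic polynomial time when the input consists of generators of a virtually polycyclic group $G\leq\GL_d(\Z)$ and two conjugate matrices of $G$.
\item Integers can be factored in probabilistic polynomial time and, for every $f$, discrete logarithms in the fields $\F_{p^f}$ can be computed in probabilistic polynomial time.
\end{enumerate}
\end{letterthm}

Our starting point is the work of Der\'e--Vandermeersch \cite{DV26} on conjugator length in nilpotent groups. Building on Bridson--Riley \cite{BR26}, they write conjugacy as an integral linear equation in a Lie ring. They then take the Lie ring over a number field, where Dirichlet's unit theorem controls the solutions, and make the equation encode a problem from number theory. We use their Heisenberg groups over number rings, but we let the units act as automorphisms. Their conjugacy equation then becomes an exponential congruence $\varepsilon^jz\equiv z'\pmod N$. This gives the lower bounds.

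For the upper bounds, we show that congruences of this kind are the only difficulty in any polycyclic group. We first solve the conjugacy equation over a number field, where only linear algebra and multiplicative relations among units occur. We then compute a single modulus $M$ that detects which solutions can be made integral, and solve the equation modulo $M$. Large powers of matrices are only ever computed modulo $M$. Each of the three steps has a classical model: the cross-sections for unipotent orbits in \cite{Puk67}, effective conjugacy separability of nilpotent groups \cite{Pen18,DVp26}, and the layer-by-layer orbit algorithms of \cite{Luk92,EO03}.

\subsection{Question}
The moduli in Theorem~\ref{thm:hard} enter through an exponentially distorted Heisenberg subgroup, so $\Gamma$ is not metabelian. Also, our reductions from factoring use the search problem. We leave the following open.

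\begin{question}
Is there a metabelian polycyclic group satisfying Theorem~\ref{thm:hard}(1)? Is there a polycyclic group whose conjugacy problem, as a decision problem, is as hard as factoring?
\end{question}

\subsection{Notation}
Integers are written in binary, and the \emph{size} of an object is its number of bits. The dimension $n$ is fixed. The word \emph{polynomial} means polynomial in the size of the input, with degree and coefficients depending on $n$. We write $X\ll Y$ if $X\leq CY$ for a constant $C$ depending only on $n$. For elements $h_1,\dots,h_k$ of a group and $m\in\Z^k$, we put $h^m:=h_1^{m_1}\cdots h_k^{m_k}$.

We freely use that linear algebra over $\Z$, over $\Z/M\Z$ and over number fields, and the factorization of polynomials over number fields, take polynomial time \cite{KB79,Lan85}.

\section{Preliminary tools: orbits, oracles and units}

\noindent In \S\ref{subsec:oracle} we describe the number-theoretic subroutines that we allow. In \S\ref{subsec:orbit} we state the result on orbits from which all our upper bounds follow. In \S\ref{subsec:triangular} we bring a polycyclic matrix group into triangular form.

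\subsection{The arithmetic oracle}\label{subsec:oracle}
The \emph{arithmetic oracle} answers three kinds of queries. It factors integers, and it factors polynomials over prime fields. Given a finite field $F$ and elements of $F^\times$, it returns a generator of $F^\times$ and the logarithms of these elements. An algorithm using the oracle must be correct whichever valid answers it receives.

\begin{lemma}\label{lem:oracle}
A problem decided in deterministic polynomial time with the arithmetic oracle lies in $\NP\cap\coNP\cap\BQP$.
\end{lemma}

\begin{proof}
Valid answers have polynomial size and can be checked in polynomial time. Indeed, primality \cite{AKS04} and irreducibility over $\F_p$ can be tested, a generator is checked using the factorization of $|F|-1$, and logarithms are checked by exponentiation. The list of answers, with these factorizations, therefore certifies either outcome.

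Polynomials can be factored in probabilistic polynomial time \cite{Ber70}, and a generator is found by random sampling once $|F|-1$ is factored. Factoring integers and computing logarithms take quantum polynomial time \cite{Sho97,Kit95}.
\end{proof}

The next lemma is standard; we include the short proof.

\begin{lemma}\label{lem:finitering}
Let $\cR$ be a finite commutative ring, given by a presentation of its additive group and a multiplication table, and let $\rho_1,\dots,\rho_l\in\cR^\times$. With the arithmetic oracle, a basis of $\{y\in\Z^l\mid\rho^y=1\}$ can be computed in polynomial time. Logarithms are needed only in residue fields of $\cR$.
\end{lemma}

\begin{proof}
Factor the characteristic of $\cR$. For each prime factor $p$, the nilradical of $\cR/p\cR$ is the kernel of a power of the $\F_p$-linear Frobenius map. In the reduced quotient, the fixed algebra of Frobenius is a product of copies of $\F_p$. Factoring the minimal polynomials of a basis of this algebra yields its primitive idempotents. We thus obtain the radical $\mathfrak J$ of $\cR$ and the decomposition of $\cR/\mathfrak J$ into fields.

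Put $Y_i:=\{y\mid\rho^y\in1+\mathfrak J^{2^i}\}$. Logarithms in the residue fields give $Y_0$. The map $y\mapsto\rho^y-1$ is a homomorphism $Y_i\to\mathfrak J^{2^i}/\mathfrak J^{2^{i+1}}$ with kernel $Y_{i+1}$, so linear algebra gives $Y_{i+1}$. Each $Y_i$ has index at most $|\cR|$, so its Hermite basis has polynomial size. Finally, $\mathfrak J^{2^i}=0$ once $2^i>\log_2|\cR|$.
\end{proof}

In characteristic zero no oracle is needed.

\begin{theorem}[Ge \cite{Ge93}; see also \cite{LS18}]\label{thm:Ge}
Given a number field $K$ and $\alpha_1,\dots,\alpha_l\in K^\times$, a basis of $\{y\in\Z^l\mid\alpha^y=1\}$ can be computed in deterministic polynomial time.
\end{theorem}

In both settings, adding an element $\beta$ to the list also lets us find all $y$ with $\rho^y=\beta$, respectively $\alpha^y=\beta$.

\subsection{The orbit problem}\label{subsec:orbit}

\begin{theorem}\label{thm:orbit}
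Fix $n$. There is a deterministic polynomial-time algorithm with the arithmetic oracle that, given generators of a virtually polycyclic group $G\leq\GL_n(\Z)$ and vectors $a,b\in\Z^n$, decides whether $b\in Ga$. If so, it returns a power word for an element of $\Fit(G)g$, for some $g\in G$ with $ga=b$. It uses logarithms only in fields of degree at most $n$ over their prime field.
\end{theorem}

The proof occupies the rest of this section and \S\ref{sec:upper}.

\subsection{Triangular form}\label{subsec:triangular}
For an upper triangular matrix $h$, let $t(h)$ be its diagonal part. We use the structure theory of connected solvable algebraic groups \cite[\S10]{Bor91}, and the following facts about a finitely generated unipotent group $U\leq\GL_n(\Q)$ \cite[Ch.~6]{Seg83}. The $\Q$-span $\fn$ of $\log U$ is the Lie algebra of the Zariski closure of $U$. It is spanned by the logarithms of the generators and of their iterated commutators. Moreover, there is an integer $\kappa\geq1$, depending only on $n$, such that
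\begin{equation}\label{eq:lattice}
\kappa\cdot\operatorname{span}_\Z(\log U)\subset\log U.
\end{equation}

\begin{proposition}\label{prop:triangular}
Given generators of a virtually polycyclic group $G\leq\GL_n(\Z)$, the following can be computed in deterministic polynomial time.
\begin{enumerate}
\item Generators of a unipotent normal subgroup $U$ of $G$, and words $h_1,\dots,h_k$ with $k\leq n$, such that $H:=U\langle h_1,\dots,h_k\rangle$ has finite index in $G$ and $H/U$ is abelian. Also, a list of words representing the right cosets of $H$ in $G$.
\item A number field $K$, a basis of $K^n$, and a $K$-Lie algebra $\fu$ of matrices that are strictly upper triangular in this basis. In this basis every $h\in H$ is upper triangular, $t(h)$ normalizes $\fu$, and $h\in\exp(\fu)\,t(h)$.
\end{enumerate}
Furthermore, $\fn_K:=\fn\otimes K$ is contained in $\fu$, and the map
\[
\nu\colon\exp(\fu)\,t(H)\to\fu/\fn_K,\qquad\nu\big(\exp(\xi)\,t(h)\big)=\xi+\fn_K,
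\]
is a homomorphism. The common kernel of $\nu$ and $t$ is $\exp(\fn_K)$.
\end{proposition}

\begin{proof}
\textit{A connected subgroup.} Let $H'$ be the kernel of reduction modulo $3$ on $G$. Its index is at most $3^{n^2}$, so we can compute coset representatives and Schreier generators. For an eigenvalue $\lambda$ of an element of $H'$, the number $(\lambda-1)/3$ is an algebraic integer. The same holds for all products of such eigenvalues, and for no root of unity other than $1$. So the eigenvalues generate a torsion-free group. It follows that each cyclic subgroup of $H'$ has connected Zariski closure. Hence the Zariski closure $\mathbf H$ of $H'$ is connected, and therefore solvable. Let $\mathbf U$ be its unipotent radical, and let $\chi_1,\dots,\chi_n$ be the diagonal characters in a triangularization over $\overline\Q$.

\medskip\noindent\textit{The basis.} If $\chi_i\neq\chi_j$, then $\chi_i/\chi_j$ has infinite order on some generator of $H'$. So $r\leq n^2$ generators $y_1,\dots,y_r$ detect all such pairs. Each pair excludes only exponents in a hyperplane, so some $y^e$ with $e\in\{0,\dots,n^2\}^r$ separates all distinct characters. Among the polynomially many words of this shape, choose an element $g$ with the largest number of distinct eigenvalues. It separates the characters.

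Let $K$ be the splitting field of the characteristic polynomial of $g$, and let $\pi_\alpha$ be the projections onto the generalized eigenspaces of $g$. The semisimple part of $g$ lies in a maximal torus $\mathbf T$ of $\mathbf H$. The weight spaces of $\mathbf T$ are the images of the $\pi_\alpha$. In the decomposition $\mathbf H=\mathbf U\rtimes\mathbf T$, the torus component of $h\in H'$ is therefore
\[
t(h)=\sum_\alpha\frac{\tr(h\pi_\alpha)}{\tr\pi_\alpha}\,\pi_\alpha\in\GL_n(K).
\]
Let $\fu$ be the smallest $K$-Lie algebra that contains $\log(y\,t(y)^{-1})$ and is normalized by $t(y)$, for all generators $y$ of $H'$. It is computed in at most $n^2$ rounds of linear algebra. By Zariski density it is the Lie algebra of $\mathbf U$ over $K$. The common kernels of $\fu,\fu^2,\dots$ form a $\mathbf T$-invariant flag, where powers mean matrix products. An adapted basis of weight vectors is as required in (2).

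\medskip\noindent\textit{The units.} Put $U:=H'\cap\mathbf U$. This is the set of unipotent elements of $H'$, so it is normal in $G$. Consider the homomorphism
\[
\Log\colon H'\to\mathbb R^n,\qquad\Log(h)=\big(\log|\chi_1(h)|,\dots,\log|\chi_n(h)|\big).
\]
By Kronecker's theorem and torsion-freeness, its kernel is $U$. Only finitely many monic integer polynomials of degree $n$ have all roots of modulus at most $2$. So, as in the proof of Dirichlet's unit theorem, $\Log(H')$ is a lattice in its span, and its nonzero vectors have length $\gg1$. In particular its covolume is $\gg1$, and its rank $k$ is at most $n$.

Using Theorem~\ref{thm:Ge}, choose generators $h_1,\dots,h_k$ of $H'$ that are independent modulo $U$, and define $H$ as in (1). The length of $\Log(h)$ is $\ll$ the size of $h$. Comparing covolumes shows that $[H':H]$ is polynomially bounded. By Cramer's rule, an element of $H$ of polynomial size lies in $Uh^m$ with $\max_i|m_i|$ polynomially bounded. Theorem~\ref{thm:Ge} tests membership in $H$ and finds $m$. A breadth-first search now gives coset representatives for $H$, and Schreier generators of $H$, all of polynomial length.

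\medskip\noindent\textit{Generators of $U$.} For each Schreier generator $y\in Uh^m$, compute $y(h^m)^{-1}$. Let $S$ consist of these elements and the commutators $[h_i,h_j]$. Then $S$ generates $U$ as a normal subgroup of $H$. Being unipotent and integral, $U$ is generated by $n^2$ elements. So the action of each $h_i$ on $U/[U,U]$ satisfies a monic integer polynomial of degree $n^2$. Hence the conjugates of $S$ by the $h^m$ with $0\leq m_i<n^2$ span a subgroup of $U/[U,U]$ that each $h_i$ maps into itself. By the ascending chain condition each $h_i$ maps it onto itself, so it is all of $U/[U,U]$. Since $U$ is nilpotent, these conjugates generate $U$.

\medskip

Finally, let $\mathbf N$ be the Zariski closure of $U$. Since $H'/U$ is abelian, so is $\mathbf H/\mathbf N$. Thus $\mathbf H/\mathbf N=(\mathbf U/\mathbf N)\times\mathbf T$, and $\nu$ and $t$ are the two projections.
\end{proof}

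\section{Upper bounds (Theorem~\ref{thm:upper})}\label{sec:upper}

\noindent We keep the notation of Proposition~\ref{prop:triangular}. Our goal is to decide whether the equation
\begin{equation}\label{eq:orbit}
u\,h^ma=b,\qquad u\in U,\quad m\in\Z^k,
\end{equation}
has a solution. We solve it with $u\in\exp(\fn_K)$ in \S\ref{subsec:rational}, reduce the condition $u\in U$ to a congruence in \S\ref{subsec:modulus}, and solve the congruence in \S\ref{subsec:congruence}.

The \emph{level} of a nonzero vector is the index of its last nonzero coordinate. For a Lie algebra $\mathfrak l$ of strictly upper triangular matrices, let $J_{\mathfrak l}(x)$ be the set of levels of the nonzero vectors in $\mathfrak lx$. This set is found by Gaussian elimination and does not change under field extensions.

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item For $\xi\in\mathfrak l$, the vectors $\exp(\xi)x-x$ and $\xi x$ are both zero, or have the same level and the same coordinate at that level.
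\item If $g$ is invertible, upper triangular and normalizes $\mathfrak l$, then $J_{\mathfrak l}(gx)=J_{\mathfrak l}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\exp(\xi)-1=\big(\sum_{i\geq0}\xi^i/(i+1)!\big)\xi$, and the first factor is unitriangular. This gives (1). For (2), note that $\mathfrak lgx=g\mathfrak lx$ and that $g$ preserves levels.
\end{proof}

\subsection{Solutions over the number field}\label{subsec:rational}
In this subsection we use the basis of Proposition~\ref{prop:triangular}(2). Call $x\in K^n$ \emph{reduced} if $x_j=0$ for all $j\in J_\fu(x)$.

\begin{lemma}\label{lem:reduced}
Each orbit of $\exp(\fu)$ in $K^n$ contains exactly one reduced vector. Given $x$, an element $w\in\exp(\fu)$ with $wx$ reduced can be computed in polynomial time. The group $t(H)$ maps reduced vectors to reduced vectors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:level}(2), the set $J:=J_\fu(x)$ is constant on the orbit. Run through $j\in J$ in decreasing order. If $x_j\neq0$, choose $\xi\in\fu$ such that $\xi x$ has level $j$ and $j$-th coordinate $-x_j$, and replace $x$ by $\exp(\xi)x$. This clears the $j$-th coordinate and leaves the later ones unchanged. There are at most $n$ steps, so all sizes stay polynomial.

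If two vectors in the orbit differ, then their difference has level in $J$ by Lemma~\ref{lem:level}(1). So they are not both reduced. The last assertion holds because $t(H)$ is diagonal and normalizes $\fu$.
\end{proof}

\begin{proposition}\label{prop:rational}
The set $R:=\{m\in\Z^k\mid h^ma\in\exp(\fn_K)\,b\}$ is empty or a coset $m_0+R_0$ of a subgroup $R_0$. We can decide which case holds, and compute $m_0$ and a basis of $R_0$, in deterministic polynomial time.
\end{proposition}

\begin{proof}
Compute $w_a,w_b\in\exp(\fu)$ such that $a':=w_aa$ and $b':=w_bb$ are reduced. By Lemma~\ref{lem:level}(1), the stabilizer of $b'$ in $\exp(\fu)$ is $\exp(\mathfrak s)$, where $\mathfrak s:=\{\xi\in\fu\mid\xi b'=0\}$. We claim that $m\in R$ if and only if
\begin{equation}\label{eq:twoconditions}
t(h^m)\,a'=b'\qquad\text{and}\qquad\nu(w_b)+\nu(h^m)-\nu(w_a)\in(\mathfrak s+\fn_K)/\fn_K.
\end{equation}

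Suppose that $g\in\exp(\fn_K)h^m$ satisfies $ga=b$. Write $w_bgw_a^{-1}=s\,t(h^m)$ with $s\in\exp(\fu)$. Then $s$ maps the reduced vector $t(h^m)a'$ to the reduced vector $b'$. By Lemma~\ref{lem:reduced} these vectors are equal, so $s\in\exp(\mathfrak s)$. Applying $\nu$ gives the second condition.

Conversely, assume \eqref{eq:twoconditions}. Choose $s\in\exp(\mathfrak s)$ with $\nu(s)=\nu(w_b)+\nu(h^m)-\nu(w_a)$, and put $g:=w_b^{-1}s\,t(h^m)\,w_a$. Then $ga=b$. Moreover, $g$ and $h^m$ have the same images under $t$ and $\nu$, so $g\in\exp(\fn_K)h^m$. This proves the claim.

The first condition in \eqref{eq:twoconditions} says that $a'$ and $b'$ have the same support and that $\prod_it(h_i)_{jj}^{m_i}=b'_j/a'_j$ on this support. It is solved by Theorem~\ref{thm:Ge}. The second condition is a linear system in $m$, because $\nu(h^m)=\sum_im_i\nu(h_i)$.
\end{proof}

\subsection{A modulus that detects integral solutions}\label{subsec:modulus}
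The vectors $h^ma$ with $m\in R$ can be very large. It is therefore essential that the modulus below depends only on $b$ and $U$.

\begin{proposition}\label{prop:modulus}
An integer $M\geq1$ with the following property can be computed in deterministic polynomial time. If $x\in\Z^n\cap\exp(\fn_K)\,b$ and $x\equiv b\pmod M$, then $x\in Ub$.
\end{proposition}

\begin{proof}
Compute a basis of $\Z^n$ in which $U$ is upper unitriangular, and measure levels in this basis. Put $J:=J_\fn(b)$. For each $j\in J$, compute $\xi_j\in\fn$ such that $\xi_jb$ has level $j$. By \eqref{eq:lattice}, after multiplying by an integer of polynomial size we may assume that $\exp(\xi_j)\in U$ and that the entries of $\xi_j$ lie in $n!\,\Z$. Let $c_j\neq0$ be the $j$-th coordinate of $\xi_jb$, and put
\[
M_j:=\prod_{i\in J,\ i\leq j}|c_i|,\qquad M:=M_n.
\]

We show, by descending induction on $j$, that $Ux$ contains a vector $y$ such that $y\equiv b\pmod{M_j}$ and $y_i=b_i$ for all $i>j$. For $j=n$ take $y=x$. The case $j=0$ is the proposition.

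Let $y$ be such a vector for some $j\geq1$. If $y_j=b_j$, then $y$ also works for $j-1$. Otherwise $y-b$ has level $j$. Since $y\in\exp(\fn_K)b$, Lemma~\ref{lem:level}(1) gives $j\in J$. Hence $e:=(y_j-b_j)/c_j$ is an integer divisible by $M_{j-1}$. The matrix $u:=\exp(-e\xi_j)$ lies in $U$ and is congruent to the identity modulo $e$. So $uy\equiv b\pmod{M_{j-1}}$. In the sum
\[
uy-b=u(y-b)+(ub-b),
\]
both terms have level $j$, and their $j$-th coordinates are $ec_j$ and $-ec_j$. Thus $uy$ works for $j-1$.
\end{proof}

\subsection{Solving the congruence}\label{subsec:congruence}
This is the only step that uses the oracle.

\begin{proposition}\label{prop:congruence}
Given $M\geq1$, a subgroup $R_0\leq\Z^k$ and $x,b\in(\Z/M\Z)^n$, we can decide in polynomial time with the arithmetic oracle whether $uh^mx=b$ for some $u\in U$ and $m\in R_0$. If so, we can find such an $m$. Only logarithms in fields of degree at most $n$ are used.
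\end{proposition}

\begin{proof}
Let $\overline U\leq B$ be the images in $\GL_n(\Z/M\Z)$ of $U$ and of $\{uh^m\mid u\in U,\ m\in R_0\}$. Powers in $B$ are computed by repeated squaring. With each element of $B$ that we compute, we store a vector $m\in R_0$ such that the element comes from $Uh^m$. These vectors add under multiplication.

Put $W_0:=(\Z/M\Z)^n$, and let $W_{i+1}$ be the span of $(u-1)W_i$ for $u\in\overline U$. These subgroups are $B$-invariant, and $W_n=0$. They are computable, since it suffices to let $u$ run through generators. Let $B_i$ be the stabilizer in $B$ of $b$ modulo $W_i$. For $i=0,\dots,n$ we either find that there is no solution, or compute
\begin{itemize}
\item generators of a normal subgroup $P_i$ of $B_i$, contained in $\overline U$, with $B_i/P_i$ abelian;
\item elements $g_1,\dots,g_l\in B_i$, with $l\leq k$, that generate $B_i/P_i$;
\item an element $f_i\in B$ with $f_ix\equiv b\pmod{W_i}$.
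\end{itemize}
For $i=0$, take $P_0=\overline U$, the elements $h^m$ for $m$ in a basis of $R_0$, and $f_0=1$. The element $f_n$ solves the problem. We now pass from $i$ to $i+1$. Put $y:=f_ix$. Any element of $B$ that maps $x$ to $b$ modulo $W_{i+1}$ lies in $B_if_i$, so we must decide whether $y$ and $b$ lie in one $B_i$-orbit modulo $W_{i+1}$.

\medskip\noindent\textit{The unipotent part.} The map
\[
\delta\colon P_i\to W_i/W_{i+1},\qquad\delta(p)=(p-1)b,
\]
is a homomorphism, and $p$ acts on $(b+W_i)/W_{i+1}$ as translation by $\delta(p)$. For $g\in B_i$ we have $\delta(gpg^{-1})=g\,\delta(p)$, because $g^{-1}b-b\in W_i$. So the preimage $Z\subset W_i$ of $\delta(P_i)$ is $B_i$-invariant. Two vectors of $b+W_i$ lie in one $P_i$-orbit modulo $W_{i+1}$ exactly when they agree modulo $Z$. In that case, linear algebra finds an element of $P_i$ taking one to the other.

\medskip\noindent\textit{The abelian part.} Let $Q$ be the $B_i$-submodule of $W_0/Z$ generated by $b$. The normal subgroup $P_i$ fixes $b$ in $Q$, so it acts trivially on $Q$. Therefore $g_1,\dots,g_l$ generate a commutative subring $\cR$ of $\operatorname{End}(Q)$, and $\rho\mapsto\rho b$ is an additive isomorphism $\cR\to Q$. We compute $Q$ and $\cR$ by repeatedly applying the $g_j$ to a spanning set; the span grows at most $n\log_2M$ times. The additive group of $\cR$ is generated by $n$ elements, so its residue fields have degree at most $n$.

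If $y$ is not of the form $\rho b$ in $W_0/Z$ with $\rho\in\cR^\times$, there is no solution. Otherwise, Lemma~\ref{lem:finitering} decides whether $\rho=g^e$ in $\cR$ for some $e\in\Z^l$. If not, there is no solution. If so, then $(g^e)^{-1}y\equiv b\pmod Z$, and correcting $(g^e)^{-1}f_i$ by an element of $P_i$ gives $f_{i+1}$.

\medskip\noindent\textit{The new stabilizer.} Put $P_{i+1}:=\ker\delta=P_i\cap B_{i+1}$. Let $p_1,\dots,p_s$ be the given generators of $P_i$. Since $P_i$ is nilpotent of class less than $n$, its commutator subgroup is generated by the iterated commutators of the $p_j$ of weights $2,\dots,n$. These generate $P_{i+1}$ together with the elements $p^e$, where $e$ runs through a basis of $\{e\in\Z^s\mid\sum_je_j\delta(p_j)=0\}$.

Lemma~\ref{lem:finitering} also gives a basis of $Y:=\{e\in\Z^l\mid g^e=1\text{ in }\cR\}$. The image of $B_{i+1}$ in $B_i/P_i$ consists of the $g^e$ with $e\in Y$. For each basis vector $e$ of $Y$, correct $g^e$ by an element of $P_i$ so that it fixes $b$ modulo $W_{i+1}$. The resulting $l$ elements generate $B_{i+1}/P_{i+1}$.

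\medskip

Each round takes polynomial time, and there are $n$ rounds.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:orbit} and~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Apply Proposition~\ref{prop:triangular}. We have $b\in Ga$ if and only if $b\in Hra$ for one of the polynomially many coset representatives $r$. Replacing $a$ by $ra$, it suffices to solve \eqref{eq:orbit}.

Compute $R$ and $M$ by Propositions~\ref{prop:rational} and~\ref{prop:modulus}. Every solution of \eqref{eq:orbit} has $m\in R$ and satisfies $uh^ma\equiv b\pmod M$. Conversely, let $m\in R$ and $u\in U$ satisfy this congruence. Then $uh^ma$ lies in $\Z^n\cap\exp(\fn_K)b$, and hence in $Ub$. So \eqref{eq:orbit} has a solution with this $m$.

If $R=m_0+R_0$, we test the congruence by Proposition~\ref{prop:congruence}, with $x$ the reduction of $h^{m_0}a$ modulo $M$. When it is solvable we obtain $m$, and we return the power word $h^mr$. This is a valid answer because $U\leq\Fit(G)$.
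\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:notNP}]
By the Auslander--Swan theorem \cite[Ch.~5]{Seg83}, we may assume that $G\leq\GL_d(\Z)$. Words are converted into matrices in polynomial time. Let $G$ act on $\Z^d\oplus M_d(\Z)$ by $g(x,X)=(gx,gXg^{-1})$. This action is faithful, and $g$ is a conjugator from $u$ to $v$ exactly when $g(0,u)=(0,v)$. So Theorem~\ref{thm:orbit} applies with $n=d+d^2$, and Lemma~\ref{lem:oracle} finishes the proof for single elements.

For tuples $(u_i)$ and $(v_i)$, select a basis of the linear span of the $u_i$ from among them. The $v_i$ must satisfy the same linear relations as the $u_i$, or else the tuples are not conjugate. If they do, it suffices to conjugate the selected elements, of which there are at most $d^2$. This is an orbit problem with $n=d+d^4$.

The corollary follows because $\NP\cap\coNP$ is closed under polynomial-time reductions.
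\end{proof}

\section{A polycyclic group with hard conjugacy problem (Theorem~\ref{thm:hard})}\label{sec:hard}

\subsection{The conjugacy equation}
Let $\cO$ be a commutative ring that is free of finite rank over $\Z$. Let $\varepsilon\in\cO^\times$ be a unit which, as a $\Z$-linear map, has an eigenvalue of modulus greater than $1$. Define
\[
G(\cO,\varepsilon):=\left\{\begin{pmatrix}\varepsilon^i&x&z\\0&1&y\\0&0&\varepsilon^{-j}\end{pmatrix}\ \middle|\ x,y,z\in\cO,\ i,j\in\Z\right\}.
\]
This polycyclic group is an extension of the Heisenberg group $H(\cO)$ by $\Z^2$. An element with exponents $(i,j)$ acts on the $x$-coordinate of $H(\cO)$ by $\varepsilon^i$, and on its center by $\varepsilon^{i+j}$. These actions are both unipotent only if $i=j=0$. Hence the Fitting subgroup is $H(\cO)$, and the exponents $(i,j)$ can be read off from any answer to the search problem.

Write $u(x,z)$ for the element with $y=0$ and $i=j=0$.

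\begin{lemma}\label{lem:equation}
Let $N\geq1$ be an integer and $z,z'\in\cO$. There is a conjugator from $u(N,z)$ to $u(N,z')$ with exponents $(i,j)$ if and only if
\[
i=0\qquad\text{and}\qquad\varepsilon^jz\equiv z'\pmod{N\cO}.
\]
\end{lemma}

\begin{proof}
Conjugation by $\operatorname{diag}(\varepsilon^i,1,\varepsilon^{-j})$ sends $u(x,z)$ to $u(\varepsilon^ix,\varepsilon^{i+j}z)$. Conjugation by an element of $H(\cO)$ with $(2,3)$-entry $y$ sends $u(x,z)$ to $u(x,z-xy)$. So we need $\varepsilon^iN=N$, which forces $i=0$, and then $\varepsilon^jz-Ny=z'$ for some $y\in\cO$.
\end{proof}

For $j=0$ this is the conjugacy equation of \cite[\S3.2]{DV26}.

\subsection{Short words}
For the rest of this section, let
\[
\cO:=\Z[\sqrt3],\qquad\eta:=(2+\sqrt3)^2=7+4\sqrt3,\qquad\Gamma:=G(\cO,\eta).
\]
The Hirsch length of $\Gamma$ is $6+2=8$. Since the input of the conjugacy problem consists of words, we need the following distortion estimate.

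\begin{lemma}\label{lem:words}
Given $x,z\in\cO$, a word representing $u(x,z)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the real embeddings of $\cO$, so that $\lambda:=\sigma_1(\eta)=\sigma_2(\eta)^{-1}$ lies between $13$ and $14$. Choose $L\geq0$ minimal with $|\sigma_1(x)|,|\sigma_2(x)|<\lambda^{L+1}$. For $j=L,\dots,0$ in turn, subtract $d_j\eta^j$ from $x$, where $|d_j|\leq13$ is chosen to make $|\sigma_1(x)|<\lambda^j$. In total this changes $\sigma_2(x)$ by less than $15$. Now treat $\sigma_2$ in the same way, using $\eta^{-j}$ for $j=L+1,\dots,0$. Both embeddings of the remainder have modulus less than $16$, so it lies in a fixed finite set.

Thus $x$ is a bounded element plus a sum of $O(L+1)$ terms $d\eta^j$, with $|d|\leq13$ and $|j|\leq L+1$. With $s:=\operatorname{diag}(\eta,1,1)$ we have $u(d\eta^j,0)=s^ju(1,0)^ds^{-j}$. The element $u(0,z)$ is treated in the same way, and $u(x,z)=u(x,0)u(0,z)$.
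\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}
For an integer $N$, let $T_N$ be the group of elements of norm $1$ in $\cO/N\cO$.

\begin{lemma}\label{lem:safe}
If $p=2p'+1$ is a safe prime, then $\cO/p\cO\cong\F_p\times\F_p$, and $\eta$ generates the subgroup of squares of $T_p\cong\F_p^\times$. If $N$ is a product of two distinct safe primes, then $\eta$ generates the subgroup of squares of $T_N$.
\end{lemma}

\begin{proof}
We have $p\equiv11\pmod{12}$, so $3$ is a square modulo $p$, with square root $3^{(p+1)/4}$. This gives the isomorphism, under which $T_p=\{(c,c^{-1})\}$. The squares form a subgroup of prime order $p'$. It contains $\eta$, since $2+\sqrt3$ has norm $1$. Moreover, $\eta\neq1$ in $T_p$, because $\eta-1$ has norm $-12$. The second assertion follows from the Chinese remainder theorem, as the two orders are distinct primes.
\end{proof}

We use the following theorem of Adleman--Estes--McCurley, which removed the Riemann hypothesis from an algorithm of Pollard--Schnorr.

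\begin{theorem}[\cite{AEM87}]\label{thm:AEM}
Given an odd integer $N$ and integers $D,a$ coprime to $N$, a solution of $x^2-Dy^2\equiv a\pmod N$ can be found in probabilistic polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $N=pq$, where $p=2p'+1$ and $q=2q'+1$ are distinct safe primes.

\medskip\noindent\textit{Quadratic residuosity.} Let $a\in(\Z/N\Z)^\times$. By Theorem~\ref{thm:AEM}, we can find $\beta\in\cO/N\cO$ of norm $a$ without knowing $p$ and $q$. Put $z:=\beta^2/a\in T_N$. If $\beta=(\beta_1,\beta_2)$ modulo $p$, then $\beta_1\beta_2=a$, and the first component of $z$ is $\beta_1^2/a$. So $z$ is a square in $T_p$ if and only if $a$ is a square modulo $p$. The same holds for $q$. By Lemmas~\ref{lem:safe} and~\ref{lem:equation},
\[
a\text{ is a square modulo }N\iff z\in\langle\eta\rangle\iff u(N,1)\text{ and }u(N,z)\text{ are conjugate in }\Gamma.
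\]
Here we lift $z$ to $\cO$ with coefficients in $[0,N)$. Lemma~\ref{lem:words} provides the two words.

\medskip\noindent\textit{Discrete logarithms.} Write $\eta=(\eta_1,\eta_1^{-1})$ modulo $p$. Then $\eta_1$ has order $p'$, so $-\eta_1$ generates $\F_p^\times$. Given $c=(-\eta_1)^e$, put $z:=(c^2,c^{-2})$. Solving the search problem for $u(p,1)$ and $u(p,z)$ gives $j\equiv2e\pmod{p'}$. The Legendre symbol of $c$ gives $e$ modulo $2$. So we know $e$, and logarithms to any other base follow.

\medskip\noindent\textit{Factoring.} Choose $j\in[0,N)$ uniformly, and solve the search problem for $u(N,1)$ and $u(N,\eta^j\bmod N)$. This returns $j'\equiv j\pmod{p'q'}$. The query depends only on $j$ modulo $p'q'$, so $j'\neq j$ with probability at least $1/2$. In that case, let $e$ be the odd part of $|j-j'|$. For $c$ coprime to $N$, the residues of $c^e$ modulo $p$ and $q$ are the Legendre symbols of $c$. If $c$ has Jacobi symbol $-1$, then $\gcd(c^e-1,N)$ is a prime factor of $N$.
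\end{proof}

\section{Equivalence with factoring and discrete logarithms (Theorem~\ref{thm:equiv})}

\noindent A fixed group only provides logarithms to fixed bases. Once the group may vary, every base is the reduction of a unit.

\begin{lemma}\label{lem:anybase}
Assume statement (1) of Theorem~\ref{thm:equiv}, and fix $f\geq1$. Let $N\geq2$, and let $\mu\in(\Z/N\Z)[T]$ be monic of degree $f$ with invertible constant term. Given $N$, $\mu$ and a power $\omega$ of $T$ in $(\Z/N\Z)[T]/(\mu)$, an exponent $j$ with $T^j=\omega$ can be found in probabilistic polynomial time.
\end{lemma}

\begin{proof}
Choose an integer $c\equiv-\mu(0)^{-1}\pmod N$, so that $(T-c)\mu$ has constant term $1$ modulo $N$. Lift it to a monic polynomial $F\in\Z[T]$ of polynomial size, with $F(0)=1$ and with coefficient of $T^f$ greater than $f+1$. Put $\cO:=\Z[T]/(F)$, and let $\varepsilon$ be the class of $T$. Then $\varepsilon$ is a unit, and it has an eigenvalue of modulus greater than $1$ because its trace has modulus greater than $f+1$.

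The group $G(\cO,\varepsilon)$ acts faithfully on $\cO^3\cong\Z^{3f+3}$, with explicit generators of polynomial size. The monic polynomial $T-c$ is not a zero divisor in $(\Z/N\Z)[T]$. So multiplication by $\varepsilon-c$ embeds $(\Z/N\Z)[T]/(\mu)$ in $\cO/N\cO$. By Lemma~\ref{lem:equation}, the elements
\[
u(N,\varepsilon-c)\qquad\text{and}\qquad u\big(N,(\varepsilon-c)\,\omega(\varepsilon)\big)
\]
are conjugate, and the exponent $j$ of any conjugator satisfies $T^j=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume (2). Let $G$ act on $\Z^d\oplus M_d(\Z)$ as in the proof of Theorem~\ref{thm:upper}, and apply Theorem~\ref{thm:orbit} with $n=d+d^2$. Only logarithms in fields of degree at most $n$ occur. So, as in the proof of Lemma~\ref{lem:oracle}, every oracle query can be answered in probabilistic polynomial time. This proves (1).

Assume (1). We first factor an odd integer $N$ that is not a prime power. Choose $g\in(\Z/N\Z)^\times$ and $j\in[0,2N)$ uniformly, and apply Lemma~\ref{lem:anybase} with $\mu=T-g$ and $\omega=g^j$. As in \S\ref{sec:hard}, the answer $j'$ differs from $j$ with probability at least $1/2$. Then $j-j'$ is a nonzero multiple of the order of $g$. For at least half of all $g$, the group $\langle g\rangle$ contains an element of order $2$ other than $-1$ \cite{Mil76,Sho97}. We find this element by repeatedly squaring $g^e$, where $e$ is the odd part of $|j-j'|$. It yields a proper factor of $N$.

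Finally, consider $\F_{p^f}$. After factoring $p^f-1$, we find a generator $g$ of $\F_{p^f}^\times$ by random sampling. Lemma~\ref{lem:anybase}, with $N=p$ and $\mu$ the minimal polynomial of $g$, computes logarithms to the base $g$, and hence to any base. This proves (2).
\end{proof}

\section*{Acknowledgments and AI tool disclosure}
\noindent The idea of encoding number theory in the conjugacy equation of a Heisenberg group over a number ring is taken from \cite{DV26}. This manuscript, including its proofs, was produced by an AI system and has not been refereed.

\end{document}
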